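\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\W}{\mathbb{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\axiom}[1]{\smallskip\noindent\textbf{#1.}\ }

\title{Monotonicity implies linearity for values\\ of games with externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efficiency, anonymity, and monotonicity determine the Shapley value without any assumption of linearity. For games with externalities on a fixed player set, these axioms are known to admit nonlinear solutions. We prove that they do imply linearity if the universe of players is infinite and adding null players leaves payoffs unchanged. We also find all solutions that remain: they pay expected marginal contributions under an exchangeable random order and random partition of the players. The proof rests on a finite estimate. On $n$-player games with boundedly many non-null players, every efficient, anonymous, and monotonic solution is within $O(1/n)$ of a linear one, and this order is best possible. The solutions that also admit a potential correspond one-to-one to consistent exchangeable random partitions.
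\end{abstract}

\section{Introduction}

Additivity is the most disputed of the axioms of Shapley (1953), and Young (1985) showed that it is dispensable. An efficient and anonymous solution must be the Shapley value if a player's payoff never falls when this player's marginal contributions rise. Linearity is thus a consequence of rewarding productivity.

It has been unclear whether anything like this is true for games with externalities (\emph{TUX games}; Thrall and Lucas, 1963), in which the worth of a coalition depends on how the other players are organized. De Clippel and Serrano (2008) impose Young's axioms on a fixed player set. They obtain bounds on the payoffs, but they also find nonlinear solutions. Dutta et al.\ (2010) find nonlinear solutions within the potential approach. Characterizations therefore rely on stronger assumptions. Some postulate linearity (Macho-Stadler et al., 2007; McQuillin, 2009; Skibski et al., 2018). Others prescribe the weights with which a player's different marginal contributions are averaged (Fujinaka, 2004; de Clippel and Serrano, 2008; Skibski et al., 2013). Still others require the potential to be an expectation over partitions, or fix a linear way of forming subgames (Casajus et al., 2024, 2025). Casajus et al.\ (2024) name the nonlinear solutions as a direction for further research.

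In this paper, we ask which solutions are compatible with Young's axioms when none of these assumptions is made. We add a single requirement, which is built into Shapley's original framework of a universe of players and games with finite carriers: it does not matter how many null players are listed in a game. With an infinite universe, this restores linearity and permits a complete description. The solutions are exactly those that pay expected marginal contributions when the players leave a random partition in a random order, the pair of order and partition being exchangeable.

The paper is organized as follows. Section 2 introduces the games, the axioms, and the random order solutions. Section 3 contains the results. Our first main result, Theorem \ref{thm:finite}, concerns a single player set of size $n$. It shows that Young's axioms alone force a solution to be linear up to an error $8c(c-1)/(n-c+1)$ on normalized games with $c$ non-null players. An example shows that the order $1/n$ cannot be improved. Our second main result, Theorem \ref{thm:main}, is the characterization just described. Both theorems also hold if only superadditive games, or only games with positive or with negative externalities, are admitted. Theorem \ref{thm:pot} then identifies the solutions that have a potential. Section 4 shows that each axiom is needed for linearity and that, unlike in Young's theorem, monotonicity cannot be weakened to marginality. Section 5 concludes. The proofs are in the appendix.

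\section{Preliminaries}

\subsection{Games with externalities and Young's axioms}

The \textbf{universe of players} is $\mathbf{U}=\{1,2,\dots\}$. Player sets are finite subsets of $\mathbf{U}$, and we write $n,s,c$ for the cardinalities of $N,S,C$. The set of partitions of $N$ is $\Pi(N)$, with $\Pi(\emptyset)=\{\emptyset\}$. The partition that $\pi$ induces on a subset $C$ is $\pi|_C$. We write $\pi_{+i\leadsto B}$ for the result of adding a new player $i$ to the block $B\in\pi$, where $B=\emptyset$ means that $i$ stays alone.

An \textbf{embedded coalition} for $N$ is a pair $x=(S,\pi)$ with $S\subseteq N$ and $\pi\in\Pi(N\setminus S)$. These pairs form the set $\mathcal{E}(N)$. A \textbf{TUX game} is a function $w:\mathcal{E}(N)\to\mathbb{R}$ that vanishes whenever $S=\emptyset$. The vector space of these games is $\W(N)$, and its origin is the null game $\mathbf{0}$. Games whose worths do not depend on $\pi$ are \textbf{TU games}, and $\Sh$ denotes their Shapley value. The game $e_i$ has worth $1$ if $i\in S$ and worth $0$ otherwise. A permutation $\sigma$ of $N$ acts on games by $(\sigma w)(\sigma x)=w(x)$.

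For $x=(S,\pi)$ and $i\in N\setminus S$, let $x^{+i}:=(S\cup\{i\},\pi|_{N\setminus(S\cup\{i\})})$. The \textbf{marginal contribution} of $i$ at $x$ is
\[
\partial_i w(x):=w(x^{+i})-w(x).
\]
Statements about $\partial_i w$ always refer to the embedded coalitions with $i\notin S$. We measure games by the norm $\|w\|:=\max_{i,x}|\partial_i w(x)|$.

Player $i$ is a \textbf{null player} if $\partial_i w=0$. A set $C\subseteq N$ is a \textbf{carrier} of $w$ if all players outside $C$ are null. Let $x|_C:=(S\cap C,\pi|_{C\setminus S})$. \textbf{Adding null players} to $w\in\W(C)$ gives the game $w^{\uparrow N}\in\W(N)$ with $w^{\uparrow N}(x):=w(x|_C)$. The games in $\W(N)$ with carrier $C$ are exactly the games of this form, and $\|w^{\uparrow N}\|=\|w\|$.

A family $\D$ of sets $\D(N)\subseteq\W(N)$ is a \textbf{regular domain} if it is closed under adding null players and each $\D(N)$ is a permutation invariant convex cone that has non-empty interior and contains $\mathbf{0}$ and all $e_i$, $i\in N$. Examples are the domain $\W$ of all games, the superadditive games, the games with positive externalities, the games with negative externalities, and the superadditive games with either kind of externalities.\footnote{Superadditivity means $w(S\cup T,\pi)\ge w(S,\pi\cup\{T\})+w(T,\pi\cup\{S\})$ for disjoint non-empty $S$ and $T$. Externalities are positive (negative) if merging two blocks of $\pi$ never lowers (raises) $w(S,\pi)$. For small $\eta>0$, the worths $s^2-\eta|\pi|$ (respectively $s^2+\eta|\pi|$), $S\neq\emptyset$, satisfy these inequalities strictly and hence give interior points.}

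A \textbf{solution} $\varphi$ on $\D$ assigns a vector $\varphi(w)\in\mathbb{R}^N$ to each $w\in\D(N)$. We also consider solutions on a single set $\D(N)$. The following axioms apply to all games on which the solution is defined.

\axiom{Efficiency, EF} We have $\sum_{i\in N}\varphi_i(w)=w(N,\emptyset)$.

\axiom{Anonymity, AN} For all permutations $\sigma$ of $N$ and $i\in N$, we have $\varphi_{\sigma(i)}(\sigma w)=\varphi_i(w)$.

\axiom{Monotonicity, M} If $\partial_i w\ge\partial_i w'$, then $\varphi_i(w)\ge\varphi_i(w')$.

\axiom{Null player out, NPO} For all $C\subseteq N$, $w\in\D(C)$, and $i\in C$, we have $\varphi_i(w^{\uparrow N})=\varphi_i(w)$.

\smallskip
Monotonicity is the axiom of de Clippel and Serrano (2008). It applies only if \emph{all} marginal contributions of a player weakly rise, and so takes no stand on their relative importance. It implies \textbf{marginality}, which says that $\varphi_i(w)$ depends only on $\partial_i w$. For TU games, the null player out property was studied by Derks and Haller (1999).

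\subsection{Random orders, random partitions, and potentials}

An \textbf{arrival scheme} for $N$ is a probability distribution $P$ over pairs $(\prec,\pi)$ of a linear order on $N$ and a partition of $N$. The players start in the blocks of $\pi$ and move, in the order $\prec$, into a common coalition. Player $i$ moves at the embedded coalition
\[
x_i:=(S_i,\pi|_{N\setminus S_i}),\qquad S_i:=\{j\in N\mid j\prec i\}.
\]
The \textbf{random order solution} of $P$ is
\begin{equation}\label{eq:RO}
\RO^P_i(w):=\E_P\left[\partial_i w(x_i)\right].
\end{equation}
It is linear and monotonic, and it is efficient because the marginal contributions telescope. It is anonymous if $P$ is \textbf{exchangeable}, that is, invariant under permutations of $N$. If $P|_C$ denotes the distribution of the pair restricted to $C\subseteq N$, then
\begin{equation}\label{eq:restrict}
\RO^P_i(w^{\uparrow N})=\RO^{P|_C}_i(w)\qquad\text{for all }w\in\W(C),\ i\in C.
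\end{equation}

A \textbf{random partition} is a family $p=(p_N)$ of distributions on the sets $\Pi(N)$. It is \textbf{exchangeable} if $p_{\sigma(N)}(\sigma\pi)=p_N(\pi)$ for all injections $\sigma:N\to\mathbf{U}$. It is \textbf{consistent} if $p_N(\pi)=\sum_{B\in\pi\cup\{\emptyset\}}p_{N\cup\{i\}}(\pi_{+i\leadsto B})$ for all $i\notin N$. Its \textbf{average game} is the TU game
\[
\bar v^p_w(S):=\sum_{\pi\in\Pi(N\setminus S)}p_{N\setminus S}(\pi)\,w(S,\pi).
\]
Three well-known solutions have the form $\Sh(\bar v^p_w)$ with $p$ exchangeable and consistent. If all players stay alone, we get the externality-free value (Pham Do and Norde, 2007). If they form one block, we get the value of McQuillin (2009). The Ewens distribution $p^\star_N(\pi)=\prod_{B\in\pi}(|B|-1)!/n!$ gives the MPW solution (Feldman, 1996; Macho-Stadler et al., 2007).

Dutta et al.\ (2010) extend the potential of Hart and Mas-Colell (1989) as follows. A \textbf{restriction operator} $r$ maps each $w\in\W(N)$ and $i\in N$ to a game $w^r_{-i}\in\W(N\setminus\{i\})$. The worth $w^r_{-i}(S,\pi)$ is a function, possibly nonlinear, of the worths $w(S,\pi_{+i\leadsto B})$, $B\in\pi\cup\{\emptyset\}$. The operator is \textbf{path independent} if the result of removing several players does not depend on the order of removal. In that case, set
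\[
v^r_w(S):=w^r_{-(N\setminus S)}(S,\emptyset)\qquad\text{and}\qquad \Sh^r(w):=\Sh(v^r_w).
\]
They show that $\Sh^r$ pays each player's contribution to the $r$-potential of $w$, which is the potential of the TU game $v^r_w$. We say that a solution on $\W$ \textbf{admits a potential} if it equals $\Sh^r$ for some path independent $r$.

\section{Results}

We first describe the linear solutions on a fixed player set. We then bound the distance of an arbitrary monotonic solution from them, let the number of null players grow, and finally turn to potentials.

\subsection{Linear monotonic solutions are random order solutions}

The following proposition is the analogue of the representation of Weber (1988) for TU games. For anonymous solutions, closely related representations by stochastic processes are given by Skibski et al.\ (2013, 2018). We need a version without anonymity only as a tool and include its short proof.

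\begin{proposition}\label{pro:linear}
A linear solution on $\W(N)$ satisfies \textbf{EF} and \textbf{M} if and only if it equals $\RO^P$ for some arrival scheme $P$. If it also satisfies \textbf{AN}, then $P$ can be chosen exchangeable.
\end{proposition}

\subsection{With many null players, every monotonic solution is almost linear}

Our first main result assumes neither linearity nor any relation between different player sets.

\begin{theorem}\label{thm:finite}
Let $\D$ be a regular domain, and let $\varphi$ be a solution on $\D(N)$ that satisfies efficiency (\textbf{EF}), anonymity (\textbf{AN}), and monotonicity (\textbf{M}). There is an exchangeable arrival scheme $P$ for $N$ such that
\begin{equation}\label{eq:bound}
\left|\varphi_i(w)-\RO^P_i(w)\right|\le\frac{8c(c-1)}{n-c+1}\,\|w\|
\end{equation}
for all $i\in N$ and all $w\in\D(N)$ that have a carrier of size $c$.
\end{theorem}

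The idea is as follows. Suppose that the sensitivity of player $j$'s payoff to changes of the game is different at $w$ than at the null game. We may hand a copy of $j$'s role in $w$ to any set of null players. By marginality, each of them inherits this deviation. By efficiency, the other $c-1$ members of the carrier must absorb the sum of the deviations, whichever set we choose. Monotonicity limits how much they can absorb, and the limit does not depend on the number of copies. Hence, each single deviation is small.

Some error term is unavoidable.

\begin{proposition}\label{pro:lower}
For $n\ge3$, there is a solution $\varphi$ on $\W(N)$ that satisfies \textbf{EF}, \textbf{AN}, and \textbf{M} and has the following property. For every linear solution $\psi$ and every $c$ with $3\le c\le n$, there are a player $i$ and a game $w$ with $\|w\|=1$ and a carrier of size $c$ such that
\[
|\varphi_i(w)-\psi_i(w)|\ge\frac{c-1}{32n}.
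\]
\end{proposition}

For each fixed $c\ge3$, the largest possible deviation from linearity thus has exact order $1/n$. For $c=n$, it stays bounded away from zero, so a large number of players alone does not enforce linearity.

\subsection{Young's axioms and the null player out property imply linearity}

The solutions that survive in the limit are generated by a variant of the paintbox construction of Kingman (1978), in which each player also draws a time.

\begin{definition}
A \textbf{timed paintbox} is a random probability measure $\nu$ on $[0,1]^2$ whose first marginal is almost surely uniform. Given $\nu$, the players independently draw pairs $(t_i,y_i)$ from $\nu$. Set $i\prec j$ if $t_i<t_j$, and put $i$ and $j$ in the same block if $y_i=y_j$. This defines an arrival scheme for every player set, and $\RO^\nu$ denotes the resulting solution \eqref{eq:RO} on $\W$.
\end{definition}

We now state our second main result.

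\begin{theorem}\label{thm:main}
A solution on a regular domain satisfies efficiency (\textbf{EF}), anonymity (\textbf{AN}), monotonicity (\textbf{M}), and the null player out property (\textbf{NPO}) if and only if it coincides on this domain with $\RO^\nu$ for some timed paintbox $\nu$. In particular, every such solution is the restriction of a linear solution.
\end{theorem}

The axioms therefore leave only one thing open: a probabilistic belief about how the players outside a coalition are organized. This belief may not depend on the game that is played. For example, the axioms exclude every rule that is optimistic about the outsiders in some games and pessimistic in others, unless it can be rewritten with one fixed belief. Note that different timed paintboxes may induce the same solution.

\subsection{Solutions with a potential correspond to random partitions}

In a timed paintbox, a player's block may be correlated with this player's time. A potential exists precisely if this correlation can be dispensed with.

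\begin{theorem}\label{thm:pot}
A solution $\varphi$ on $\W$ admits a potential and satisfies \textbf{AN}, \textbf{M}, and \textbf{NPO} if and only if there is an exchangeable and consistent random partition $p$ such that
\[
\varphi(w)=\Sh(\bar v^p_w)\qquad\text{for all }w.
\]
The random partition $p$ is unique, and the restriction operator can be chosen such that $v^r_w=\bar v^p_w$.
\end{theorem}

Casajus et al.\ (2024) ask how the expectation formula for the potential has to be modified to accommodate nonlinear solutions. Under our axioms, there are no such solutions, even though nonlinear restriction operators are admitted. The potential can always be taken to be that of $\bar v^p_w$, namely
\[
\sum_{(S,\pi)\in\mathcal{E}(N):\,S\ne\emptyset}\frac{(s-1)!\,(n-s)!}{n!}\,p_{N\setminus S}(\pi)\,w(S,\pi).
\]

\section{Discussion}

\subsection{Each axiom is needed for linearity}\label{sec:indep}

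We work on $\W$. Without \textbf{NPO}, Proposition \ref{pro:lower} provides a nonlinear solution. It also shows that the universe must be infinite: on a finite universe with at least three players, apply that solution after adding all absent players as null players. Without \textbf{EF}, take $\varphi_i(w)=\max_x\partial_i w(x)$.

Without \textbf{AN}, let $v(S)$ be the worth of $S$ when all outsiders stay alone. Pay the marginal contributions in $v$ along the natural order of $N$, except that, if $1,2\in N$, these two players get
\begin{align*}
\varphi_1(w)&=\max\{v(\{1\}),\,v(\{1,2\})-v(\{2\})\},\\
\varphi_2(w)&=\min\{v(\{2\}),\,v(\{1,2\})-v(\{1\})\}.
\end{align*}
This nonlinear solution satisfies \textbf{EF}, \textbf{M}, and \textbf{NPO}.

The role of monotonicity is more interesting. Young's proof for TU games uses only marginality. With externalities, the inequalities in \textbf{M} are essential.

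\begin{proposition}\label{pro:marg}
There is a nonlinear solution on $\W$ that satisfies \textbf{EF}, \textbf{AN}, \textbf{NPO}, and marginality.
\end{proposition}

\subsection{Consequences for earlier characterizations}

Theorem \ref{thm:main} allows us to replace linearity by \textbf{M} and \textbf{NPO} in any characterization of an efficient and anonymous solution that has these two properties. For instance, Macho-Stadler et al.\ (2007) characterize the MPW solution by efficiency, linearity, the null player property, strong symmetry (which includes anonymity), and similar influence. Hence, the MPW solution is also the only efficient solution that satisfies \textbf{M}, \textbf{NPO}, strong symmetry, and similar influence. Likewise, Fujinaka (2004) and Skibski et al.\ (2013) assume that payoffs depend on fixed weighted averages of marginal contributions. In Theorem \ref{thm:main}, the existence of fixed weights is a conclusion.

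\subsection{The axioms do not imply a potential}

The class in Theorem \ref{thm:main} is strictly larger than the class in Theorem \ref{thm:pot}.

\begin{example}
Let $y_i=t_i$ if $t_i<1/2$ and $y_i=1$ otherwise, so that early players are alone and late players form one block. For $N=\{1,2,3,4\}$, let $w$ be $1$ at $x=(\{1\},\{\{2\},\{3,4\}\})$ and $0$ elsewhere. A player $i\neq1$ gets $-\Pr(x_i=x)$. This is negative for player 2. It is zero for player 3, because any player who moves after a member of the common block belongs to this block. In contrast, every solution $\Sh(\bar v^p_w)$ gives players 2 and 3 the same payoff in $w$.
\end{example}

\section{Conclusion}

Young's derivation of linearity from monotonicity extends to games with externalities, provided that null players can be added freely and without effect. The admissible solutions are the random order solutions of timed paintboxes. A potential narrows them down to the Shapley values of average games, and the conditions of Macho-Stadler et al.\ (2007) or Casajus et al.\ (2024) then select the Ewens distribution. Within this framework, the choice among monotonic extensions of the Shapley value is a choice among beliefs about the outsiders.

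One quantitative question remains open. We have determined how the deviation from linearity depends on $n$, but our lower and upper bounds grow linearly and quadratically, respectively, in the size of the carrier.

\appendix

\section{Additional notation}

For $x=(T,\tau)\in\mathcal{E}(N)$ with $T\ne\emptyset$, the \textbf{Dirac game} $\delta_x=\delta_{T,\tau}$ is $1$ at $x$ and $0$ elsewhere. These games form a basis of $\W(N)$. The TU game $d_T$ is $1$ at the coalition $T$ and $0$ elsewhere. For $i\in N$, $\emptyset\ne T\subseteq N\setminus\{i\}$, and $\tau\in\Pi(N\setminus(T\cup\{i\}))$, adding the null player $i$ to $\delta_{T,\tau}\in\W(N\setminus\{i\})$ gives
\begin{equation}\label{eq:nulldirac}
\delta_{T,\tau}^{\uparrow N}=\delta_{T\cup\{i\},\tau}+\sum_{B\in\tau\cup\{\emptyset\}}\delta_{T,\tau_{+i\leadsto B}}.
\end{equation}
For a real number $a$, let $a^+=\max\{a,0\}$ and $a^-=\max\{-a,0\}$. We repeatedly use that a linear solution $\psi$ with property \textbf{M} satisfies $\psi_i(w)\ge0$ if $\partial_i w\ge0$, and $\psi_i(w)=0$ if $i$ is null in $w$.

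\section{Proofs}

\subsection{Proof of Proposition \ref{pro:linear}}

We have seen that $\RO^P$ satisfies the axioms. Conversely, let $\psi$ be linear and satisfy \textbf{EF} and \textbf{M}. Consider the acyclic graph whose vertices are a source $o$ and all $x=(S,\pi)$ with $S\ne\emptyset$. It has two kinds of edges.
\begin{itemize}
\item For $x=(\{i\},\pi)$, an edge with label $i$ leads from $o$ to $x$ and carries the flow $\psi_i(\delta_x)$.
\item For $x=(S,\pi)$ and $i\notin S$, an edge with label $i$ leads from $x$ to $x^{+i}$ and carries the flow $-\psi_i(\delta_x)$.
\end{itemize}
All flows are non-negative, since $\partial_i\delta_x\ge0$ for $i\in S$ and $\partial_i\delta_x\le0$ for $i\notin S$.

For $i\in S$, the total flow into $x$ on edges with label $i$ is $\psi_i(\delta_x)$. This holds by definition if $s=1$. If $s\ge2$, it holds because $\psi_i$ vanishes on the game \eqref{eq:nulldirac} with $T=S\setminus\{i\}$ and $\tau=\pi$. Hence, inflow minus outflow at $x$ equals $\sum_{i\in N}\psi_i(\delta_x)=\delta_x(N,\emptyset)$. We thus have a unit flow from $o$ to $(N,\emptyset)$. As the graph is acyclic, there is a probability distribution over paths from $o$ to $(N,\emptyset)$ that uses each edge with probability equal to its flow.

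The labels of a path list the players in an order $\prec$. If its first edge ends in $(\{i\},\pi)$, associate the pair $(\prec,\pi\cup\{\{i\}\})$ with the path. This defines an arrival scheme $P$. For $i\in S$, the payoff $\RO^P_i(\delta_x)$ is the probability of entering $x$ by an edge with label $i$. For $i\notin S$, it is minus the probability of leaving $x$ by the edge with label $i$. In both cases it equals $\psi_i(\delta_x)$, so $\psi=\RO^P$. If $\psi$ is anonymous, then every permuted copy of $P$ also represents $\psi$, and so does the average of these copies, which is exchangeable. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:finite}}

We will study the derivatives of a smoothed version of $\varphi$. The following lemma is the heart of the argument.

\begin{lemma}\label{lem:key}
Suppose that to each $w\in\D(N)$ there is assigned a linear solution $L[w]$ on $\W(N)$ such that
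\begin{itemize}
\item[(a)] $L[w]$ satisfies \textbf{EF} and \textbf{M};
\item[(b)] $L_i[w]=L_i[w']$ whenever $\partial_i w=\partial_i w'$;
\item[(c)] $L_{\sigma(i)}[\sigma w](\sigma u)=L_i[w](u)$ for all $u\in\W(N)$ and all permutations $\sigma$.
\end{itemize}
If $w\in\D(N)$ and $u\in\W(N)$ both have the carrier $C$ and $j\in C$, then
\[
\left|L_j[w](u)-L_j[\mathbf{0}](u)\right|\le\frac{8c(c-1)}{n-c+1}\,\|u\|.
\]
\end{lemma}

\noindent\textbf{Proof.} \emph{Step 1: Copies of player $j$.} Let $K:=C\setminus\{j\}$ and $A:=N\setminus K$, so that $|A|=n-c+1$. For $a\in A$, let $w^a$ and $u^a$ be the games obtained from $w$ and $u$ by interchanging $j$ and $a$, where $w^j=w$ and $u^j=u$. They have the carrier $K\cup\{a\}$. Define the linear functionals
\[
\Delta_a:=L_a[\mathbf{0}]-L_a[w^a].
\]
By (c), we have
\begin{equation}\label{eq:copies}
\Delta_a(u^a)=\Delta_j(u)\qquad\text{for all }a\in A.
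\end{equation}

For $J\subseteq A$, let $w^J:=\sum_{a\in J}w^a\in\D(N)$ and $\Phi_J:=\sum_{k\in K}L_k[w^J]$. A player $a\in J$ has the same marginal contributions in $w^J$ as in $w^a$, and a player $a\in A\setminus J$ is null in $w^J$. By (b), the functional $L_a[w^J]$ equals $L_a[w^a]$ in the first case and $L_a[\mathbf{0}]$ in the second. Efficiency of $L[w^J]$ and $L[\mathbf{0}]$ now gives
\begin{equation}\label{eq:additive}
\Phi_J=\Phi_\emptyset+\sum_{a\in J}\Delta_a\qquad\text{for all }J\subseteq A.
\end{equation}

\emph{Step 2: A bound that holds for all $J$ at once.} For $\rho\in\mathcal{E}(A)$, let $1_\rho(x)$ be $1$ if $x|_A=\rho$ and $0$ otherwise. Moving a player $k\in K$ does not change $x|_A$. Thus, for each game $g$, the pointwise product $1_\rho g$ is a game with $\partial_k(1_\rho g)=1_\rho\,\partial_k g$ for all $k\in K$. Let $z:=\sum_{k\in K}e_k$, so that $\partial_k z=1$ for $k\in K$. By (a), we have $\Phi_J(1_\rho z)\ge0$. Set
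\[
h(\rho):=\max_{J\subseteq A}\Phi_J(1_\rho z).
\]
Suppose that $|\partial_k g(x)|\le\beta$ for all $k\in K$ and all $x$ with $x|_A=\rho$. Then the games $1_\rho(\beta z\pm g)$ have non-negative marginal contributions for all $k\in K$, and (a) yields
\begin{equation}\label{eq:dominate}
|\Phi_J(1_\rho g)|\le\beta\,h(\rho)\qquad\text{for all }J\subseteq A.
\end{equation}

Write $m_a(\rho):=\Delta_a(1_\rho z)$. By \eqref{eq:additive}, we have $h(\rho)=\Phi_\emptyset(1_\rho z)+\sum_{a\in A}m_a(\rho)^+$. Choosing $J=\{a\mid m_a(\rho)<0\}$ in the inequality $\Phi_J(1_\rho z)\ge0$ gives
\[
\sum_{a\in A}m_a(\rho)^-\le\Phi_\emptyset(1_\rho z).
\]
Every $a\in A$ is null in $z$. Hence, $\Phi_\emptyset(z)=c-1$ and $\sum_\rho m_a(\rho)=\Delta_a(z)=0$. The latter implies $\sum_\rho m_a(\rho)^+=\sum_\rho m_a(\rho)^-$. Summing over $\rho$, we obtain
\begin{equation}\label{eq:mass}
\sum_{\rho\in\mathcal{E}(A)}h(\rho)\le2\,\Phi_\emptyset(z)=2(c-1).
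\end{equation}

\emph{Step 3: Testing with random signs.} Write $u=\hat u^{\uparrow N}$ with $\hat u\in\W(C)$, and define $u^0\in\W(N)$ by
\[
u^0(S,\pi):=\hat u\left(S\cap K,\ \pi|_{K\setminus S}\cup\{\{j\}\}\right).
\]
This game has the carrier $K$, so $\Delta_a(u^0)=0$ for all $a\in A$. Moreover, $\|u^0\|\le\|u\|$.

Fix $\rho=(R,\tau)\in\mathcal{E}(A)$. Call the blocks of $\tau$, together with $R$ if it is non-empty, the \emph{cells} of $\rho$. They partition $A$. If $a$ and $a'$ lie in the same cell, then $1_\rho u^a=1_\rho u^{a'}$. Hence, for each cell $Z$, the game
\[
g_Z:=1_\rho(u^a-u^0),\qquad a\in Z,
\]
is well-defined, and $|\partial_k g_Z|\le2\|u\|$ for $k\in K$.

Let $x=(S,\pi)$ satisfy $x|_A=\rho$. Call a cell $Z$ \emph{active} at $x$ if $Z=R$ or if the block of $\pi$ that contains $Z$ meets $K$. At most $1+|K|=c$ cells are active at $x$. If $Z$ is not active at $x$, then $g_Z(x)=0$ by the definition of $u^0$. For $k\in K\setminus S$, such a cell is not active at $x^{+k}$ either, so $\partial_k g_Z(x)=0$. Consequently, for any signs $\omega_Z\in\{-1,1\}$, the game $g^\omega:=\sum_Z\omega_Z g_Z=1_\rho g^\omega$ satisfies $|\partial_k g^\omega|\le2c\|u\|$ for all $k\in K$.

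Let $J(\omega)$ be the union of the cells with $\omega_Z=1$. By \eqref{eq:dominate}, we have
\[
|\Phi_{J(\omega)}(g^\omega)|\le2c\,\|u\|\,h(\rho).
\]
Now draw the signs independently and uniformly. Then $\E[\omega_Z]=0$, and $\E[\omega_Z\cdot1\{a\in J(\omega)\}]$ is $1/2$ for $a\in Z$ and $0$ otherwise. Thus, \eqref{eq:additive} gives
\[
\E\left[\Phi_{J(\omega)}(g^\omega)\right]=\frac12\sum_Z\sum_{a\in Z}\Delta_a(g_Z)=\frac12\sum_{a\in A}\Delta_a\left(1_\rho(u^a-u^0)\right).
\]
The last sum over $a$ is therefore at most $4c\|u\|h(\rho)$ in absolute value. Summing over $\rho$ and using \eqref{eq:copies} and \eqref{eq:mass}, we get
\[
(n-c+1)\,|\Delta_j(u)|=\Big|\sum_{a\in A}\Delta_a(u^a-u^0)\Big|\le4c\,\|u\|\sum_\rho h(\rho)\le8c(c-1)\,\|u\|.
\]
This is the claim. \hfill$\square$

\medskip
\noindent\textbf{Proof of the theorem.} \emph{Continuity.} By \textbf{EF} and \textbf{AN}, we have $\varphi(\mathbf{0})=0$, so null players get zero by marginality. For $\beta\ge0$, adding $\beta e_i$ to a game does not change the marginal contributions of the players other than $i$. By marginality and \textbf{EF}, we thus have $\varphi_i(w'+\beta e_i)=\varphi_i(w')+\beta$. For $\beta=\|w-w'\|$, we have $\partial_i w\le\partial_i(w'+\beta e_i)$, so \textbf{M} gives $\varphi_i(w)\le\varphi_i(w')+\beta$. Interchanging $w$ and $w'$, we find
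\begin{equation}\label{eq:lip}
|\varphi_i(w)-\varphi_i(w')|\le\|w-w'\|\qquad\text{for all }w,w'\in\D(N).
\end{equation}

\emph{Smoothing.} Choose a smooth probability density $\kappa$ on $\W(N)$ with compact support in the interior of $\D(N)$. By averaging, we may take it to be permutation invariant. For $\varepsilon>0$, set
\[
\varphi^\varepsilon(w):=\int\varphi(w+\varepsilon\xi)\,\kappa(\xi)\,d\xi.
\]
There is an $\eta>0$ such that $u+\varepsilon\xi\in\D(N)$ whenever $\|u\|<\eta$ and $\xi$ is in the support of $\kappa$. Since $\D(N)$ is a convex cone, $\varphi^\varepsilon$ is defined on the open set $\D(N)+\{u\mid\|u\|<\eta\}$. It is smooth there, being the convolution of a continuous function with a smooth kernel of compact support. On this set, it satisfies \textbf{M} and \textbf{AN}, and $\sum_i\varphi^\varepsilon_i(w)-w(N,\emptyset)$ is constant.

For $w\in\D(N)$, let $L[w]$ be the derivative of $\varphi^\varepsilon$ at $w$, that is,
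\[
L[w](u):=\frac{d}{dt}\varphi^\varepsilon(w+tu)\Big|_{t=0}.
\]
Differentiating the three properties just listed gives (a) and (c) of Lemma \ref{lem:key}. If $\partial_i w=\partial_i w'$, then $\varphi^\varepsilon_i(w+tu)=\varphi^\varepsilon_i(w'+tu)$ for all small $t$, which gives (b).

\emph{Conclusion.} By (a), (c), and Proposition \ref{pro:linear}, we have $L[\mathbf{0}]=\RO^{P_\varepsilon}$ for some exchangeable $P_\varepsilon$. Let $w\in\D(N)$ have the carrier $C$, and let $j\in C$. Lemma \ref{lem:key}, applied to the games $tw$ and $w$, yields
\begin{align*}
\left|\varphi^\varepsilon_j(w)-\varphi^\varepsilon_j(\mathbf{0})-\RO^{P_\varepsilon}_j(w)\right|
&=\left|\int_0^1\big(L_j[tw](w)-L_j[\mathbf{0}](w)\big)\,dt\right|\\
&\le\frac{8c(c-1)}{n-c+1}\,\|w\|.
\end{align*}
The exchangeable schemes for $N$ form a compact set. Let $\varepsilon\to0$ along a sequence for which $P_\varepsilon$ converges to some $P$. This choice does not depend on $w$ or $C$. By \eqref{eq:lip}, $\varphi^\varepsilon$ converges to $\varphi$ on $\D(N)$, and we obtain \eqref{eq:bound} for the players in $C$. The other players get zero under both $\varphi$ and $\RO^P$. \hfill$\square$

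\subsection{Proofs of Propositions \ref{pro:lower} and \ref{pro:marg}}

\emph{A family of solutions.} Let $Q$ be the following exchangeable scheme for $N$. The order is uniform. Independently, each player $i$ tosses a fair coin $\chi_i\in\{0,1\}$. The players with $\chi_i=1$ form one block, and the others stay alone.

For $i\ne j$, let $F_{ij}$ be the event that $i$ and $j$ are adjacent in the order, $\chi_i=1$, and $\chi_j=0$. Its probability is $\frac2n\cdot\frac14=\frac1{2n}$. On this event, let $x_{ij}$ be the embedded coalition at which the first of the two players moves. The second difference
\[
\partial_{ij}w(x):=\partial_i w(x^{+j})-\partial_i w(x)
\]
is symmetric in $i$ and $j$. For $\lambda>0$, define
\begin{align*}
G_{ij}(w)&:=\E_Q\big[\,|\partial_{ij}w(x_{ij})|\ \big|\ F_{ij}\big],\\
\varphi^\lambda_i(w)&:=\RO^Q_i(w)+\lambda\sum_{j\in N\setminus\{i\}}\big(G_{ij}(w)-G_{ji}(w)\big).
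\end{align*}
This solution satisfies \textbf{EF} and \textbf{AN}. It satisfies marginality, because both $G_{ij}(w)$ and $G_{ji}(w)$ are determined by $\partial_i w$.

\emph{Nonlinearity.} Let $C\subseteq N$ with $c\ge3$, and let $i\in C$. Set $w(S,\pi)=1$ if $i\in S$ and an odd number of blocks of $\pi$ meet $C\setminus\{i\}$, and set $w(S,\pi)=0$ otherwise. Then $C$ is a carrier and $\|w\|=1$. For $j\in C\setminus\{i\}$, the number $|\partial_{ij}w(x)|$ is $1$ if the block of $j$ in $x$ contains no other member of $C\setminus\{i\}$, and it is $0$ otherwise.

On $F_{ij}$, player $j$ is alone, so $G_{ij}(w)=1$. Now fix $k\in C\setminus\{i,j\}$. Given $F_{ji}$, with probability $1/4$ player $k$ moves after the pair and has $\chi_k=1$. In that case $k$ shares the block of $j$, so $G_{ji}(w)\le3/4$. For $j\notin C$, both terms vanish. Since $\RO^Q$ is odd and all $G_{ij}$ are even in the game, we obtain
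\begin{equation}\label{eq:even}
\varphi^\lambda_i(w)+\varphi^\lambda_i(-w)\ge\frac{\lambda(c-1)}2.
\end{equation}

\emph{Proof of Proposition \ref{pro:lower}.} Take $\lambda=1/(8n)$. Let $\partial_i w\ge\partial_i w'$ and $u:=w-w'$. Given $F_{ij}$ and $x_{ij}$, the embedded coalition $x_i$ equals $x_{ij}$ or $x_{ij}^{+j}$, each with probability $1/2$. As $\partial_i u\ge0$, we get
\begin{align*}
|G_{ij}(w)-G_{ij}(w')|&\le\E_Q\big[\partial_i u(x_{ij})+\partial_i u(x_{ij}^{+j})\ \big|\ F_{ij}\big]\\
&=4n\,\E_Q\big[\partial_i u(x_i)\,1_{F_{ij}}\big].
\end{align*}
The same bound holds for $G_{ji}$ with $F_{ji}$ in place of $F_{ij}$. Player $i$ has at most two neighbors in the order, so at most two of the events $F_{ij},F_{ji}$, $j\neq i$, occur together. Hence,
\[
\varphi^\lambda_i(w)-\varphi^\lambda_i(w')\ge(1-8n\lambda)\,\RO^Q_i(u)=0,
\]
which is \textbf{M}. A linear solution $\psi$ satisfies $\psi_i(w)+\psi_i(-w)=0$. For the game in \eqref{eq:even}, the payoffs $\varphi^\lambda_i$ and $\psi_i$ therefore differ by at least $\lambda(c-1)/4=(c-1)/(32n)$ at $w$ or at $-w$. \hfill$\square$

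\smallskip
\emph{Proof of Proposition \ref{pro:marg}.} Take $\lambda=1$ for all player sets. By \eqref{eq:even}, the solution is nonlinear, and it remains to check \textbf{NPO}. The term $\RO^Q$ satisfies it by \eqref{eq:restrict}. The term $G_{ij}$ vanishes if $i$ or $j$ is null. Given $F_{ij}$, the order is uniform over the $n-1$ units obtained by gluing $i$ and $j$ together. Thus, for $i,j\in C\subseteq N$, the conditional distribution of $x_{ij}|_C$ does not depend on $N$, and $G_{ij}(w^{\uparrow N})=G_{ij}(w)$ for all $w\in\W(C)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Sufficiency.} The schemes of a timed paintbox are exchangeable, and the scheme for $N$ restricts to the scheme for each $C\subseteq N$. Hence, $\RO^\nu$ satisfies \textbf{EF}, \textbf{AN}, \textbf{M}, and, by \eqref{eq:restrict}, \textbf{NPO}.

\emph{Necessity.} Let $\varphi$ satisfy the four axioms on a regular domain $\D$. For $N_n:=\{1,\dots,n\}$, let $P_n$ be a scheme as in Theorem \ref{thm:finite}. By a diagonal argument, there is a subsequence along which $P_n|_C$ converges to some $P_C$ for every finite $C\subseteq\mathbf{U}$. For $w\in\D(C)$, $i\in C$, and $N_n\supseteq C$, property \textbf{NPO} and \eqref{eq:restrict} give
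\[
\left|\varphi_i(w)-\RO^{P_n|_C}_i(w)\right|=\left|\varphi_i(w^{\uparrow N_n})-\RO^{P_n}_i(w^{\uparrow N_n})\right|\le\frac{8c(c-1)}{n-c+1}\,\|w\|.
\]
In the limit, $\varphi(w)=\RO^{P_C}(w)$. This already proves the linearity claim.

The schemes $P_C$ are exchangeable and compatible with restriction. By Kolmogorov's extension theorem, they are the restrictions of a random pair $(\prec,\pi)$ on $\mathbf{U}$ whose distribution is invariant under finite permutations. We represent this pair by the marking argument that Aldous (1985, Section 11) uses to prove Kingman's theorem.

The order $\prec$ is uniform on each finite set. It therefore has the same distribution as the order induced by independent uniform variables on $[0,1]$. By the law of large numbers, the limits
\[
t_i:=\lim_{n\to\infty}\frac1n\,|\{j\le n\mid j\prec i\}|
\]
exist almost surely, are independent and uniform, and induce $\prec$. Given $(\prec,\pi)$, attach independent uniform marks from $[0,1]$ to the blocks of $\pi$, and let $y_i$ be the mark of the block of $i$. Almost surely, $y_i=y_j$ if and only if $i$ and $j$ share a block.

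The sequence $(t_i,y_i)_{i\in\mathbf{U}}$ is exchangeable. De Finetti's theorem (Aldous, 1985, Sections 2 and 3) states that such a sequence is independent and identically distributed conditional on a random probability measure $\nu$, the almost sure limit of its empirical distributions. As the $t_i$ are independent and uniform, the first marginal of $\nu$ is almost surely uniform. Thus, $\nu$ is a timed paintbox that generates the schemes $P_C$, and $\varphi=\RO^\nu$ on $\D$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:pot}}

\emph{Sufficiency.} Let $p$ be exchangeable and consistent. Let $P$ be the scheme in which the order is uniform and the partition is drawn independently from $p_N$. Then $S_i=S$ has probability $s!(n-s-1)!/n!$. By consistency, the conditional expectation of $\partial_i w(x_i)$ on this event is $\bar v^p_w(S\cup\{i\})-\bar v^p_w(S)$. Hence, $\Sh(\bar v^p_w)=\RO^P(w)$. These schemes are exchangeable and compatible with restriction, so \textbf{AN}, \textbf{M}, and \textbf{NPO} hold.

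Define $r$ by
\[
p_{N\setminus(S\cup\{i\})}(\pi)\,w^r_{-i}(S,\pi)=\sum_{B\in\pi\cup\{\emptyset\}}p_{N\setminus S}(\pi_{+i\leadsto B})\,w(S,\pi_{+i\leadsto B})
\]
if the probability on the left is positive, and by $w^r_{-i}(S,\pi)=0$ otherwise. By consistency, the displayed equation holds in both cases. Removing the players of a non-empty set $T$ in any order therefore gives a game $w'$ with
\[
p_{N\setminus(S\cup T)}(\pi)\,w'(S,\pi)=\sum_{\tau\in\Pi(N\setminus S):\ \tau|_{N\setminus(S\cup T)}=\pi}p_{N\setminus S}(\tau)\,w(S,\tau),
\]
and $w'(S,\pi)=0$ where the probability on the left vanishes. Thus, $r$ is path independent, and $T=N\setminus S$ gives $v^r_w=\bar v^p_w$.

\emph{Necessity.} Let $\varphi=\Sh^r$ satisfy \textbf{AN}, \textbf{M}, and \textbf{NPO}. It is efficient because $v^r_w(N)=w(N,\emptyset)$, so it is linear by Theorem \ref{thm:main}. The rest of the argument follows the average approach of Macho-Stadler et al.\ (2007).

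The worth $v^r_w(S)$ depends only on the worths $w(S,\cdot)$. Hence, for $w=\delta_{T,\tau}\in\W(N)$, the TU games $v^r_w$ and $v^r_{\mathbf{0}}$ differ at most at $T$. Since $\varphi(\mathbf{0})=0$, there is a number $\alpha_N(T,\tau)$ such that
\begin{equation}\label{eq:alpha}
\varphi(\delta_{T,\tau})=\alpha_N(T,\tau)\,\Sh(d_T).
\end{equation}
As $\Sh_k(d_T)>0$ for $k\in T$, this number is unique, and it is non-negative by \textbf{M}. By \textbf{EF}, we have $\alpha_N(N,\emptyset)=1$.

Apply $\varphi$ to the game in \eqref{eq:nulldirac}. The null player $i$ gets zero, and $\Sh_i(d_{T\cup\{i\}})=-\Sh_i(d_T)>0$. Therefore,
\begin{equation}\label{eq:cons}
\alpha_N(T\cup\{i\},\tau)=\sum_{B\in\tau\cup\{\emptyset\}}\alpha_N(T,\tau_{+i\leadsto B}).
\end{equation}
The payoff vector of that game thus equals $\alpha_N(T\cup\{i\},\tau)\,\Sh(d_{T\cup\{i\}}+d_T)$. The TU game $d_{T\cup\{i\}}+d_T$ arises from the game $d_T$ on $N\setminus\{i\}$ by adding the null player $i$, which does not change the Shapley payoffs of the others. By \textbf{NPO}, we obtain
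\[
\alpha_N(T\cup\{i\},\tau)=\alpha_{N\setminus\{i\}}(T,\tau).
\]
Consequently, for a finite set $H$ and $\tau\in\Pi(H)$, the number $p_H(\tau):=\alpha_{H\cup T}(T,\tau)$ does not depend on the non-empty set $T$ disjoint from $H$: any two choices $T$ and $T'$ give the same number as $T\cup T'$.

Equation \eqref{eq:cons} says that $p$ is consistent. Together with $p_\emptyset(\emptyset)=1$ and non-negativity, this shows that each $p_H$ is a probability distribution. Any injection $\sigma:H\to\mathbf{U}$ extends to a permutation of some $N\supsetneq H\cup\sigma(H)$, so \textbf{AN} makes $p$ exchangeable. Finally, \eqref{eq:alpha} and linearity give $\varphi(w)=\Sh(\bar v^p_w)$. Any random partition with this property satisfies $p_{N\setminus T}(\tau)=\alpha_N(T,\tau)$ by \eqref{eq:alpha}, so $p$ is unique. \hfill$\square$

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
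\item Aldous, D., 1985. Exchangeability and related topics. In: \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIII. Lecture Notes in Mathematics 1117. Springer, pp.\ 1--198.
\item Casajus, A., Funaki, Y., Huettner, F., 2024. Random partitions, potential, value, and externalities. Games and Economic Behavior 147. arXiv:2402.00394.
\item Casajus, A., Funaki, Y., Huettner, F., 2025. Balanced contributions, consistency, and value for games with externalities. arXiv:2511.03145.
\item de Clippel, G., Serrano, R., 2008. Marginal contributions and externalities in the value. Econometrica 76, 1413--1436.
\item Derks, J., Haller, H., 1999. Null players out? Linear values for games with variable supports. International Game Theory Review 1, 301--314.
\item Dutta, B., Ehlers, L., Kar, A., 2010. Externalities, potential, value and consistency. Journal of Economic Theory 145, 2380--2411.
\item Feldman, B., 1996. Bargaining, coalition formation and value. Ph.D.\ thesis, State University of New York at Stony Brook.
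\item Fujinaka, Y., 2004. On the marginality principle in partition function form games. Working paper.
\item Hart, S., Mas-Colell, A., 1989. Potential, value, and consistency. Econometrica 57, 589--614.
\item Kingman, J.F.C., 1978. The representation of partition structures. Journal of the London Mathematical Society 18, 374--380.
\item Macho-Stadler, I., P\'erez-Castrillo, D., Wettstein, D., 2007. Sharing the surplus: An extension of the Shapley value for environments with externalities. Journal of Economic Theory 135, 339--356.
\item McQuillin, B., 2009. The extended and generalized Shapley value: Simultaneous consideration of coalitional externalities and coalitional structure. Journal of Economic Theory 144, 696--721.
\item Pham Do, K.H., Norde, H., 2007. The Shapley value for partition function form games. International Game Theory Review 9, 353--360.
\item Shapley, L.S., 1953. A value for $n$-person games. In: Contributions to the Theory of Games II. Princeton University Press, pp.\ 307--317.
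\item Skibski, O., Michalak, T.P., Wooldridge, M., 2013. The Shapley axiomatization for values in partition function games. arXiv:1308.6255.
\item Skibski, O., Michalak, T.P., Wooldridge, M., 2018. The stochastic Shapley value for coalitional games with externalities. Games and Economic Behavior 108, 65--80.
\item Thrall, R.M., Lucas, W.F., 1963. $n$-person games in partition function form. Naval Research Logistics Quarterly 10, 281--293.
\item Weber, R.J., 1988. Probabilistic values for games. In: Roth, A.E. (Ed.), The Shapley Value. Cambridge University Press, pp.\ 101--119.
\item Young, H.P., 1985. Monotonic solutions of cooperative games. International Journal of Game Theory 14, 65--72.
\end{list}

\end{document}
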